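\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\f{{\mathfrak f}}
\newcommand\z{{\mathfrak z}}
\newcommand\gl{\mathfrak{gl}}
\renewcommand\l{{\mathfrak l}}
\renewcommand\t{{\mathfrak t}}
\renewcommand\sl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\renewcommand\sp{\mathfrak{sp}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\quo{/\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
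\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\title[On Losev's theorem on invariants of tuples]{On Losev's theorem on
invariants of tuples in a reductive Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification.} Primary 17B20, 17B25;
Secondary 14L30.}
\thanks{{\it Key words and phrases.} Reductive Lie algebras, linear
equivalence, conjugacy of homomorphisms, invariants of tuples}
\begin{document}
\begin{abstract}
Let $\h$ be a reductive subalgebra in the Lie algebra of a complex reductive
group $G$. Losev gave a condition under which the $G$-invariants separate the
closed $N_G(\h)$-orbits in $\h^n$ as soon as they do so in $\h$. It comes from
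his classification of the simple Lie algebras in which linearly equivalent
homomorphisms are conjugate. We give a short proof of both results that uses no
classification of subalgebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a complex reductive group, not necessarily connected, and let $\h$ be
the Lie algebra of a reductive subgroup of $G$. Put $\widetilde H=N_G(\h)$ and
write $\overline H$ for the image of $\widetilde H$ in $\Aut(\h)$. The
restrictions to $\h^n$ of the $G$-invariant polynomials on $\g^n$ form a
subalgebra $\C[\h^n]^G$ of $\C[\h^n]^{\widetilde H}$. This gives a morphism
$$\psi_n:\h^n\quo\widetilde H\longrightarrow\Spec\C[\h^n]^G,$$
which was studied by I.V.~Losev in \cite{Losev}.

\begin{Definition}\label{def:I}
A group $A$ with $\Int(\h)\subset A\subset\Aut(\h)$ is of {\it type I} if $\h$
has no ideal of type $E_6,E_7,E_8$ and, for each ideal isomorphic to $\so_{2k}$
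with $k>3$, some element of $A$ is an outer involution on that ideal and the
identity on the other simple ideals and on the center.
\end{Definition}

This is Definition 1.2 of \cite{Losev}, with one-dimensional ideals counted as
simple. Remark~\ref{rem:center} shows that they have to be counted.

\begin{Theorem}[{\cite[Theorem 1.3]{Losev}}]\label{thm:bij}
Let $\overline H$ be of type I. Then bijectivity of $\psi_1$ implies bijectivity
of $\psi_n$ for all $n$.
\end{Theorem}

The substance of this theorem is a statement about homomorphisms. Throughout,
$F$ denotes a connected reductive group and $T$ a maximal torus of $F$. Two
homomorphisms of algebraic groups $P_1,P_2:F\to H$, or their differentials, are
{\it equivalent} if they are conjugate under $H$. They are {\it linearly
equivalent} if $R\circ P_1\cong R\circ P_2$ for every representation $R$ of $H$.

\begin{Theorem}[{\cite[Theorem 6.1]{Losev}}]\label{thm:main}
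For an algebraic group $H$ with simple Lie algebra $\h$, conditions {\rm(i)} and
{\rm(ii)} below are equivalent.
\begin{itemize}
\item[(i)] $\Ad(H)$ is of type I. That is, $\h$ is one of
$\sl_n,\sp_{2n},\so_{2n+1},G_2,F_4$, or $\h=\so_{2n}$, $n>3$, and $\Ad(H)$
contains an outer involution.
\item[(ii)] For every $F$, linearly equivalent homomorphisms $F\to H$ are
equivalent.
\end{itemize}
\end{Theorem}

Our purpose is to give a simpler proof of these two theorems. The difficult case
is $F_4$. In \cite{Losev} it is deduced from the work of Dynkin \cite{Dynkin}: a
simple subalgebra of rank greater than $1$ is placed in a maximal regular
subalgebra, the embeddings into these are listed, branching tables are compared,
and two remaining copies of $\sl_3$ are identified by means of automorphisms of
finite order. Minchenko \cite{Minchenko} refined Dynkin's classification to a
classification up to conjugacy. Fang, Han and Sun \cite{FHS} proved the analogue
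of Theorem~\ref{thm:main} for connected compact groups. For a recent application
of the case $F_4$, see \cite[Section 4]{Shan}.

The argument given here works with the group $F$ rather than its Lie algebra,
and so can use its center. If $P_1(F)$ has a nontrivial central element, both
homomorphisms can be moved into its centralizer, whose simple factors have types
$A,B,C$. This quickly leaves only simple {\it adjoint} groups $F$ of rank $2$ or
$3$. Such a group has so few small representations that it fixes a vector in
every self-dual module of dimension $26$. Hence it lies in $\Spin_9\subset F_4$,
and there the embedding is unique. For the converse we use a single example,
placed in a Levi subalgebra of type $D_4$, for all the algebras $\so_{2n}$ and
$E_l$.

Several ingredients are not new. The reduction to tori in
Section~\ref{sec:tori} is due to Dynkin and Losev, and
Section~\ref{sec:classical} is classical. The treatment of subgroups of rank one
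and of full rank, the passage to the centralizer of a normal factor, and the
deduction of Theorem~\ref{thm:bij} follow \cite{Losev}. The example in $\so_8$
goes back to Dynkin; see also \cite{Wang}. Losev transports a similar example to
$E_l$ through a Levi subalgebra of type $D_5$. For homomorphisms of finite groups
the problem was studied by Larsen \cite{Larsen} and Yu \cite{Yu}. They obtain a
stronger result for $G_2$, and Yu's counterexamples use centralizers of abelian
subgroups, including Levi subgroups of type $D_4$.

For completeness, the last section contains a compressed form of Losev's lattice
argument for the other theorem in the introduction of \cite{Losev}.

\begin{Theorem}[{\cite[Theorem 1.1]{Losev}}]\label{thm:bir}
A simple Lie algebra $\h$ admits an embedding into some $\gl_m$ for which
$\psi_1$ (with $G=\GL_m$) fails to be birational if and only if $\h$ is one of
$\so_9,\sp_8,\sl_8,\sl_9,\so_{16}$.
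\end{Theorem}

No result of \cite{Losev} and no list of subalgebras is used in the proofs.

\section{Linear equivalence and maximal tori}\label{sec:tori}
\begin{Lemma}\label{lem:torus}
Let $H$ be reductive. Homomorphisms $P_1,P_2:F\to H$ are linearly equivalent if
and only if $P_1|_T$ and $P_2|_T$ are $H$-conjugate.
\end{Lemma}
\begin{proof}
A representation of $F$ is determined by its restriction to $T$, which gives the
``if'' part. Conversely, let $t\in T$ generate a Zariski dense subgroup of $T$.
Every character of a representation of $H$ takes the same value at $P_1(t)$ and
$P_2(t)$. These characters span the regular class functions on $H$, so they
separate closed conjugacy classes. The elements $P_1(t),P_2(t)\in H^\circ$ are
semisimple, so their classes are closed. Hence they are conjugate, and so are
$P_1|_T$ and $P_2|_T$.
\end{proof}

Call a reductive group $H$ {\it rigid} if, for every $F$, any two homomorphisms
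$F\to H$ that agree on $T$ are $H$-conjugate. By Lemma~\ref{lem:torus}, condition
(ii) of Theorem~\ref{thm:main} says exactly that $H$ is rigid.

\begin{Lemma}\label{lem:factors}
Let $H$ be a connected reductive group and write
$\h=\z\oplus\h_1\oplus\dots\oplus\h_k$, with $\z$ the center and $\h_i$ simple.
Let $H_i$ be a rigid group with Lie algebra $\h_i$. If $P_1,P_2:F\to H$ agree on
$T$, then $dP_2=a\circ dP_1$ for some
$a\in\{1\}\times\Ad(H_1)\times\dots\times\Ad(H_k)$. In particular, $H$ is rigid
if the $H_i$ can be chosen connected.
\end{Lemma}
\begin{proof}
The $\z$-components of $dP_1,dP_2$ agree because $\f=\t+[\f,\f]$. After $F$ is
replaced by a finite covering, their $\h_i$-components are differentials of
homomorphisms $F\to H_i$. These agree on a maximal torus, so they are
$H_i$-conjugate.
\end{proof}

\section{Classical cases}\label{sec:classical}
\begin{Lemma}\label{lem:classical}
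Let $H$ be one of $\SL_n,\Sp_{2n},\Ort_n,\SO_{2n+1}$. Homomorphisms
$P_1,P_2:F\to H$ that are isomorphic as representations are $H$-conjugate. In
particular, $H$ is rigid.
\end{Lemma}
\begin{proof}
Let $P_2=gP_1g^{-1}$ with $g$ an invertible matrix. For $\SL_n$, rescale $g$. For
$\Sp_{2n}$ and $\Ort_n$, let $g^*$ be the adjoint of $g$ with respect to the
invariant form. Then $g^*g$ commutes with $P_1(F)$, and it has a square root $s$
that is a polynomial in $g^*g$. Since $s^*=s$, we have $gs^{-1}\in H$, and this
element conjugates $P_1$ to $P_2$. Finally,
$\Ort_{2n+1}=\SO_{2n+1}\times\{\pm1\}$.
\end{proof}

By Lemma~\ref{lem:factors}, every connected reductive group whose simple factors
have types $A,B,C$ is therefore rigid.

\section{Cases $\h=G_2,F_4$}\label{sec:F4}
\begin{Lemma}\label{lem:small}
Let $F$ be a simple adjoint group of rank $2$ or $3$.
\begin{itemize}
\item[(a)] Every self-dual $F$-module of dimension $26$ has a nonzero fixed
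vector.
\item[(b)] Up to isomorphism, $F$ has at most one nontrivial module of dimension
$9$.
\end{itemize}
\end{Lemma}
\begin{proof}
The highest weights of $F$-modules lie in the root lattice. Weyl's dimension
formula is strictly increasing in each coordinate of the highest weight, and it
gives the following complete list of nontrivial irreducible $F$-modules of
dimension at most $26$. The fundamental weights $\pi_i$ are numbered as in
\cite{Bourbaki}.
$$
\begin{array}{c|l|l}
F&\text{highest weights}&\text{dimensions}\\\hline
A_2&\pi_1+\pi_2,\ 3\pi_1,\ 3\pi_2&8,\ 10,\ 10\\
B_2&\pi_1,\ 2\pi_2,\ 2\pi_1&5,\ 10,\ 14\\
G_2&\pi_1,\ \pi_2&7,\ 14\\
A_3&\pi_1+\pi_3,\ 2\pi_2&15,\ 20\\
B_3&\pi_1,\ \pi_2&7,\ 21\\
C_3&\pi_2,\ 2\pi_1&14,\ 21
\end{array}
$$
For (a) we check that $26$ is not the dimension of a self-dual sum of these
modules. For $A_2$ the two modules of dimension $10$ are dual to each other, so
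the dimension of such a sum is divisible by $4$. For $A_3$ it is divisible by
$5$, and for $G_2,B_3,C_3$ by $7$. For $B_2$, neither $26$ nor $26-14$ is
divisible by $5$.

For (b), each row has at most one entry not exceeding $9$. That entry is at least
$5$, so the corresponding module occurs exactly once in a nontrivial module of
dimension $9$.
\end{proof}

Recall that the compact form $K$ of the group $F_4$ is the automorphism group of
the Jordan algebra $J$ of Hermitian $3\times3$ matrices over the octonions. Every
element of $J$ is $K$-conjugate to a real diagonal matrix, and the stabilizer of
$\diag(1,0,0)$ is the compact group $\Spin(9)$; see \cite[Chapter 14]{Harvey} or
\cite[Chapter 2]{Yokota}. Let $\Spin_9\subset F_4$ be the complexification of
this stabilizer. The complexification $V$ of the traceless part of $J$ is a
self-dual $F_4$-module of dimension $26$.

\begin{Lemma}\label{lem:spin}
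A connected reductive subgroup $F\subset F_4$ with $V^F\ne0$ is conjugate to a
subgroup of $\Spin_9$.
\end{Lemma}
\begin{proof}
We may assume that a maximal compact subgroup $F_c$ of $F$ lies in $K$. It fixes
a nonzero traceless $x\in J$, which we may assume to be diagonal. Some diagonal
entry of $x$ occurs only once, and after a permutation it is the first. Then
$\diag(1,0,0)$ is a polynomial in $x$, so $F_c\subset\Spin(9)$. Now take Zariski
closures.
\end{proof}

\begin{Proposition}\label{prop:F4}
The connected simple groups $G_2$ and $F_4$ are rigid.
\end{Proposition}
\begin{proof}
Let $H$ be one of these groups. Simple algebras of rank at most $3$ have type
$A,B,C$ or $G_2$. Treating $G_2$ first, we may thus assume that all connected
reductive groups of rank less than $\rank H$ are rigid.

Let $P_1,P_2:F\to H$ agree on $T$. Their compositions with a faithful
representation of $H$ are isomorphic, so $\ker P_1=\ker P_2$. We may therefore
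assume that both are injective and that $F\neq1$.

{\it Case 1: the center of $F$ is nontrivial.} Choose a central element $z\ne1$
of finite order. It lies in $T$, so $P_1(z)=P_2(z)$, and both homomorphisms take
values in the reductive group $L=Z_H(P_1(z))^\circ$. As $H$ has trivial center,
$L\ne H$. The Dynkin diagram of the centralizer of an element of finite order is
a proper subdiagram of the extended Dynkin diagram \cite{BdS}. For $G_2$ and
$F_4$ the extended diagram is a chain, and every proper subdiagram other than
that of $H$ itself has only components of types $A,B,C$. So $L$ is rigid, and we
are done.

From now on $F$ is adjoint, hence a direct product of simple groups.

{\it Case 2: $F=F'\times F''$ with both factors nontrivial.} Write
$T=T'\times T''$. Case 1 applies to the group $F'\times T''$, so after a
conjugation $P_1$ and $P_2$ agree on $F'\times T''$. Both then map $F''$ into the
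reductive group $M=Z_H(P_1(F'))^\circ$. The torus $P_1(T')$ commutes with $M$ and
meets it trivially, so $\rank M<\rank H$ and $M$ is rigid. An element of $M$ that
conjugates $P_1|_{F''}$ to $P_2|_{F''}$ conjugates $P_1$ to $P_2$.

{\it Case 3: $F$ is simple and its rank is $1$ or $\rank H$.} In rank $1$ we
apply Malcev's theorem that two $\sl_2$-triples with the same semisimple element
are conjugate \cite[Section 3.4]{CM}. If $\rank F=\rank H$, then $P_1(T)$ is a
maximal torus of $H$, so its nonzero weight spaces in $\h$ are lines. Hence
$dP_2(e_{\pm\alpha})=c_\alpha^{\pm1}dP_1(e_{\pm\alpha})$ for the Chevalley
generators $e_{\pm\alpha}$ of $\f$; the two scalars are inverse because
$[e_\alpha,e_{-\alpha}]\in\t$. Choose $t\in T$ with $\alpha(t)=c_\alpha$ for all
simple roots $\alpha$. Then $P_1(t)$ conjugates $P_1$ to $P_2$.

{\it Case 4: $H=F_4$ and $F$ is simple of rank $2$ or $3$.} By
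Lemmas~\ref{lem:small}(a) and~\ref{lem:spin}, we can conjugate each of $P_1,P_2$
into $\Spin_9$. The two resulting homomorphisms $F\to\SO_9$ are nontrivial. They
are isomorphic as representations by Lemma~\ref{lem:small}(b), hence
$\SO_9$-conjugate by Lemma~\ref{lem:classical}. Since $F$ is connected, $P_1$ and
$P_2$ are conjugate in $\Spin_9$.
\end{proof}

\begin{Corollary}\label{cor:typeI}
Let $H$ be a connected reductive group and $A\subset\Aut(\h)$ a group of type I.
If $P_1,P_2:F\to H$ agree on $T$, then $dP_2=a\circ dP_1$ for some $a\in A$.
\end{Corollary}
\begin{proof}
An outer involution of an ideal $\h_i\cong\so_{2k}$, $k>3$, together with
$\Int(\h_i)$ generates $\Ad(\Ort_{2k})$, provided that for $k=4$ the isomorphism
is adjusted by triality. Apply Lemma~\ref{lem:factors} with $H_i=\Ort_{2k}$ for
these ideals, and with the connected groups of Lemma~\ref{lem:classical} and
Proposition~\ref{prop:F4} for the others.
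\end{proof}

Applied to $H^\circ$ and $A=\Ad(H)$, this proves the implication
(i)$\Rightarrow$(ii) of Theorem~\ref{thm:main}.

\section{Cases $\h=\so_{2n},E_6,E_7,E_8$}\label{sec:converse}
Identify $\so_8$ with the orthogonal algebra of the Killing form on $\sl_3$, and
let $\iota:\sl_3\to\so_8$ be the adjoint representation. Let $\theta$ be
conjugation by the reflection in a nonisotropic vector of a Cartan subalgebra
$\t_0\subset\sl_3$. This reflection preserves $\t_0$ and fixes all root vectors,
so $\iota$ and $\theta\iota$ agree on $\t_0$.

\begin{Lemma}\label{lem:D4}
If $a\in\Aut(\so_8)$ and $a\iota=\theta\iota$, then the class of $a$ in
$\Out(\so_8)=S_3$ is a transposition.
\end{Lemma}
\begin{proof}
Suppose not. Then $b=\theta^{-1}a$ fixes $\iota(\sl_3)$ pointwise and its class
is a transposition. So $b$ preserves the isomorphism class of one of the three
irreducible $8$-dimensional $\so_8$-modules, say $U$. Being outer, $b$ is induced
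by some $g\in\Ort(U)$ with $\det g=-1$.

Now $U$ restricts to the adjoint module of $\sl_3$. Indeed, if $\alpha,\beta$ are
the simple roots of $\sl_3$, then either half-spin module has the eight weights
$\frac12(\pm\alpha\pm\beta\pm(\alpha+\beta))$, which are the six roots and zero
twice. By Schur's lemma $g=\pm1$, so $\det g=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(i)} in Theorem~\ref{thm:main}]
Suppose that (i) fails. Then either $\h=E_l$, or $\h=\so_{2n}$, $n>3$, and the
image of $\Ad(H)$ in $\Out(\h)$ has odd order. (A class of order $2$ in
$\Out(\h)$ contains an involution, and $\Ad(H)\supset\Int(\h)$.) Let
$\l=\so_8\oplus\z$ be the standard Levi subalgebra of type $D_4$, with center
$\z$, and consider
$$\rho_1=\iota\oplus\mathrm{id},\quad\rho_2=\theta\iota\oplus\mathrm{id}:\quad
\sl_3\oplus\z\longrightarrow\l\subset\h.$$
These are differentials of homomorphisms from the product of $\SL_3$ and a torus
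to $H$ that agree on a maximal torus. We show that no $a\in\Ad(H)$ satisfies
$a\rho_1=\rho_2$.

For $\h=\so_8$ this is Lemma~\ref{lem:D4}. In the other cases, such an $a$ is the
identity on $\z$, and we claim that it is inner. Only $\h=E_6$ needs an argument,
since otherwise $\Ad(H)=\Int(\h)$. In $E_6$, the space $\z$ contains the
fundamental coweight $\pi_1^\vee$, and the diagram involution sends it to
$\pi_6^\vee$. Distinct dominant coweights are not $\Int(\h)$-conjugate, so no
outer automorphism fixes $\pi_1^\vee$.

Thus $a$ lies in the centralizer of a torus in $\Int(\h)$. This centralizer is
connected and has Lie algebra $\l$. So $a$ induces an inner automorphism of
$\so_8$, contrary to Lemma~\ref{lem:D4}.
\end{proof}

\section{Bijectivity of $\psi_n$}
Let $H\subset G$ be the connected subgroup with Lie algebra $\h$. For $x\in\g^n$
let $F_x$ be the smallest algebraic subgroup of $G$ whose Lie algebra contains
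the components of $x$; it is connected. By a theorem of Richardson
\cite{Richardson}, valid for every reductive group $G$, the orbit $Gx$ is closed
if and only if $F_x$ is reductive. Since $\overline H^\circ=\Ad(H)$, it follows
that for $x\in\h^n$ the orbit $\widetilde Hx$ is closed if and only if $Gx$ is
closed.

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
If all homogeneous $G$-invariants of positive degree vanish on a closed orbit
$\widetilde Hx$, then $Gx$ is closed and has $0$ in its closure, so $x=0$. By the
Nullstellensatz and the graded Nakayama lemma, $\psi_n$ is finite. It is
dominant, hence surjective.

Let $\widetilde Hx,\widetilde Hy\subset\h^n$ be closed orbits with the same image
under $\psi_n$. Then $Gx$ and $Gy$ are closed, so $y=\Ad(g)x$ for some $g\in G$.
The group $F=F_x$ is reductive, and both $F$ and $gFg^{-1}=F_y$ lie in $H$.
Choose $u\in\t$ outside the Lie algebras of all proper subtori of $T$. The
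elements $u$ and $\Ad(g)u$ of $\h$ are semisimple and $G$-conjugate. As $\psi_1$
is injective, they are $\widetilde H$-conjugate. Multiplying $g$ on the left by
an element of $\widetilde H$, and changing $y$ accordingly, we may assume that
$g$ centralizes $u$, and hence $T$.

The inclusion $F\to H$ and its conjugate by $g$ now agree on $T$. By
Corollary~\ref{cor:typeI}, some $a\in\overline H$ coincides with $\Ad(g)$ on
$\f$. Then $y=ax$, so $\psi_n$ is injective.
\end{proof}

\begin{Remark}\label{rem:center}
The condition on the center in Definition~\ref{def:I} cannot be dropped. Let
$\h=\so_8\oplus\so_2\subset\so_{10}$, let $S$ be a half-spin module of
$\so_{10}$, and put
$$U=S\oplus(\C^8)^{\oplus17}\oplus(\C^2)^{\oplus153},\qquad G=\GL(U).$$
The preimage in $\Spin_{10}$ of $\mathrm S(\Ort_8\times\Ort_2)$ acts on $U$ and
normalizes $\h$, so $\overline H$ contains an element that is an outer involution
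on $\so_8$. By division with remainder, the spectrum of a semisimple $x\in\h$ on
$U$ determines its spectra on $S$, $\C^8$ and $\C^2$. The trace of $x^5$ on $S$
is a nonzero multiple of the Pfaffian. So $x$ is determined up to
$\mathrm S(\Ort_8\times\Ort_2)$, and $\psi_1$ is bijective.

On the other hand, an element of $\overline H$ that is trivial on $\so_2$
preserves the classes of the two half-spin modules of $\so_8$, because they occur
in $U$ with different $\so_2$-weights. It is therefore inner. Hence the maps
$\rho_1,\rho_2$ of Section~\ref{sec:converse} are $G$-conjugate but not
$\overline H$-conjugate. Evaluating them on two generators of $\sl_3\oplus\so_2$
shows that $\psi_2$ is not injective.
\end{Remark}

\section{Birationality of $\psi_1$ for $G=\GL_m$}
\begin{proof}[Proof of Theorem~\ref{thm:bir}]
Let $\t$ be a Cartan subalgebra of $\h\subset\gl_m$, consisting of diagonal
matrices. Let $\Delta$ be the root system and $Q\subset P$ the root and weight
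lattices. Let $\Gamma\subset\GL(\t)$ be the group induced by those permutations
of the diagonal entries that preserve $\t$. Equivalently, $\Gamma$ is the
stabilizer of the multiset of weights of $\C^m$.

For $x\in\t$ in general position, the $G$-conjugates of $x$ in $\t$ form the
orbit $\Gamma x$. Elements of $\t$ that are $\overline H$-conjugate are
$\Aut(\Delta)$-conjugate. Conversely, an element of $\Gamma\cap\Aut(\Delta)$
extends to an automorphism of $\h$ that preserves the character of $\C^m$ and so
lies in $\overline H$. Hence $\psi_1$ is birational if and only if
$\Gamma\subset\Aut(\Delta)$.

The group $\Gamma$ preserves the trace form and the lattice generated by the
weights, which lies between $Q$ and $P$. So it sends a short root to a vector of
$P$ of the same length (if there is one root length, all roots count as short).
Such a vector is a short root unless $\Delta=B_4,A_7,A_8,D_8$. This is clear for
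$C_n$, where $P=\Z^n$, and for $G_2,F_4$, where $P=Q$. For $B_n$ the short roots
have squared length $1$, while vectors of $P\setminus\Z^n$ have squared length in
$n/4+2\Z_{\geqslant0}$. In the simply laced case the roots are the vectors of $Q$
of squared length $2$, and the squared length is constant modulo $2$ on each
coset of $Q$ in $P$. Its minima on the nonzero cosets are
$$\tfrac{k(n+1-k)}{n+1}\ \ (A_n),\qquad 1,\ \tfrac n4\ \ (D_n),\qquad
\tfrac43\ \ (E_6),\qquad\tfrac32\ \ (E_7),$$
and the value $2$ occurs only for $A_7,A_8,D_8$.

The short roots of $B_n,C_n,F_4,G_2$ form systems of types $nA_1,D_n,D_4,A_2$,
whose isometry groups equal $\Aut(\Delta)$ unless $\Delta=C_4$. Thus
$\Gamma\subset\Aut(\Delta)$ outside the five listed cases.

For these cases we use Losev's examples. The algebras
$\so_9,\sl_8,\sl_9,\so_{16}$ are subalgebras of full rank in $F_4,E_7,E_8,E_8$,
respectively. For the adjoint module of the larger algebra, $\Gamma$ contains the
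larger Weyl group, whose order exceeds $|\Aut(\Delta)|$. For $\sp_8$ acting on
$\Lambda^2\C^8$, the nonzero weights are the short roots, each with multiplicity
one, so $|\Gamma|=|\Aut(D_4)|=1152>384=|\Aut(C_4)|$.
\end{proof}

\end{document}
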